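\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{itemsep=3pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}^+(2,\bR)}
\newcommand{\Ann}{\operatorname{Ann}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\heading}[1]{\vspace{3mm}\noindent\textbf{#1}\par\nopagebreak}

\title[Minimal Homological Dimension]{Minimal Homological Dimension and the Span of the Cylinders}
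\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nonzero holomorphic one-form $\omega$ on a compact Riemann surface $X$ turns $X$ into a translation surface. The space $\Omega\cM_g$ of such pairs in genus $g$ is divided into strata according to the orders of the zeros, and $\GL$ acts on each stratum. We allow marked points, and write $\Sigma$ for the set of zeros and marked points, which is assumed to be nonempty.

The orbit closures of this action are called \emph{invariant subvarieties}. By Eskin--Mirzakhani--Mohammadi \cite{EM,EMM} and Filip \cite{Fi}, they are algebraic varieties that are locally given by real linear equations in period coordinates. The tangent space to an invariant subvariety $\cM$ is therefore the complexification of a subspace $T(\cM)\subseteq H^1(X,\Sigma;\bR)$. Let $V(\cM)$ be its image under the natural map $p$ to $H^1(X;\bR)$. Avila--Eskin--M\"oller \cite{AEM} showed that $V(\cM)$ is symplectic.

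\heading{Homological Dimension and Rank}

Forni \cite{Fo} bounded the number of nonzero Lyapunov exponents of $\cM$ from below using the homology classes of cylinders. The subvarieties for which his bound is weakest are the following.

\begin{defn}
The \emph{rank} of $\cM$ is $\frac12\dim V(\cM)$. The \emph{homological dimension} of $\cM$ is the largest dimension of a subspace of $H_1(X;\bR)$ spanned by the horizontal core curves of a horizontally periodic surface in $\cM$. It is never less than the rank \cite{Wcyl}, and $\cM$ has \emph{minimal homological dimension} when the two are equal.
\end{defn}

These subvarieties were classified by Apisa \cite[Theorem 1.5]{Ap}. The purpose of this paper is to give a short proof of his theorem.

\begin{thm}[Apisa]\label{T:main}
An invariant subvariety $\cM$ of minimal homological dimension is a component of a stratum or a full locus of covers of a hyperelliptic locus. If its rank is at least two, then it becomes $h$-geminal once all of its periodic points are marked.
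\end{thm}

\begin{rem}
The conventions are those of \cite{Ap}. Hyperelliptic loci may carry marked points, and in rank one the assertion is that $\cM$ is a locus of torus covers. Full loci of covers are recalled in Section \ref{S:prelim}, and the terms in the second sentence are recalled in Section \ref{S:final}.
\end{rem}

\heading{The Span of the Cylinders}

If $\pi\colon X\to Y$ is a translation cover, we always give $Y$ the marked set $\Sigma_Y:=\pi(\Sigma)$. Following Apisa--Wright \cite{AWgem}, we call $\pi$ \emph{good} if every cylinder on $Y$ has connected preimage. Almost all of the work goes into the next statement.

\begin{thm}\label{T:span}
Let $\cM$ have minimal homological dimension and let $X\in\cM$ have dense orbit. There is a good translation cover $\pi\colon X\to Y$ such that the core curves of the cylinders on $Y$ span $H_1(Y\setminus\Sigma_Y;\bR)$. In particular, the genus of $Y$ is the rank of $\cM$.
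\end{thm}

In rank one, $Y$ is a torus and the spanning property is a fact about Fourier series. In higher rank we collapse each of two disjoint families of cylinders, obtain two covers by induction, and glue them. The reason for using the homology of the \emph{punctured} surface is that the homology of $Y\setminus\Sigma_Y$ is the sum of the homologies of its two punctured collapses. The spanning property therefore survives the gluing automatically. No information about the number or shape of the cylinders in a family is needed, and relative periods require no separate treatment.

\heading{Context}

Theorem \ref{T:main} answers a question of Mirzakhani--Wright \cite[Question 1.7]{MWfull}, and we know of no proof other than the one in \cite{Ap}. That proof carries the geminal property through an induction. To do so, it develops a theory of cylinder rigid subvarieties and an overcollapsing argument in rank two. It also relies on the structure theory of geminal subvarieties \cite{AWgem}, the degeneration theory of \cite{AWhigh}, and the boundary theory of \cite{MWbdry,CW}. The present proof uses no result from these sources.

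Several of their ideas do appear, with proofs. Gluing covers from two collapses is the diamond lemma of Apisa--Wright \cite[Lemma 2.3]{AWdia}. It goes back to \cite{MWfull}, and it is applied to this problem in \cite[Lemma 8.2]{Ap}, which is the closest precedent for Section \ref{S:step}. Our collapses are a form of the typical degenerations of \cite{AWhigh}. Lemma \ref{L:char} is a version of \cite[Theorem 1.7]{Ap}, proved by an argument of Wright \cite[Section 8]{Wcyl}. That collapses are connected and again have minimal homological dimension was shown, by other means, in \cite[Section 3]{Ap}. The goodness of the cover in rank one is in \cite[Lemma 6.14]{AWgem}. What is new here is the inductive statement of Theorem \ref{T:span}, together with the direct arguments that it makes possible.

Like the proof in \cite{Ap}, ours quotes the classification of full rank subvarieties and of their marked points (Theorem \ref{T:full}). It is used only in the last section, to identify the orbit closure of $Y$. It plays no part in constructing $\pi$.

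\section{Preliminaries on cylinders and covers}\label{S:prelim}

We abbreviate $(X,\omega,\Sigma)$ to $X$ and use real coefficients unless others are indicated. Cylinders are open and maximal, closed geodesics avoid $\Sigma$, and parallel closed geodesics are oriented alike. Classes on different surfaces are compared by parallel transport, which preserves $T(\cM)$ and $V(\cM)$. Where $\cM$ crosses itself we work on one branch.

\subsection{Cylinders}

For a closed curve $\gamma$ in $X\setminus\Sigma$, let $\gamma^*\in H^1(X,\Sigma)$ be the intersection number with $\gamma$. This identifies $H_1(X\setminus\Sigma)$ with $H^1(X,\Sigma)$. A cylinder $C$ has a core curve $\gamma_C$ and a height $h_C$, and we set $[C]:=p(\gamma_C^*)$. When $C$ is horizontal, we represent $\gamma_C^*$ by the one-form that equals $dy/h_C$ on $C$ and zero elsewhere, and similarly in other directions. Two cylinders are \emph{$\cM$-parallel} if their cores define proportional functionals on $T(\cM)$.

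We use the following general results, all of which hold in the presence of marked points. Let $\bK$ be the field of real algebraic numbers.

\begin{thm}\label{T:tools}
Let $X$ belong to an invariant subvariety $\cM$.
\begin{enumerate}
\item\label{I:field} \textup{(Wright \cite{Wfield})} The subspace $T(\cM)$ is defined over $\bK$.
\item\label{I:cdt} \textup{(Wright \cite{Wcyl})} If $\bfC$ consists of all cylinders on $X$ that are $\cM$-parallel to a given one, then $\sigma_{\bfC}:=\sum_{C\in\bfC}h_C\gamma_C^*$ lies in $T(\cM)$.
\item\label{I:sw} \textup{(Smillie--Weiss \cite[Corollary 6]{SW})} The horocycle orbit closure of $X$ contains a horizontally periodic surface.
\item\label{I:dense} \textup{(\cite{BGKT}; see \cite[Theorem 1.7]{Vo})} Closed geodesics are dense in the unit tangent bundle of $X$.
\end{enumerate}
\end{thm}

In \eqref{I:sw}, the horizontal cylinders of $X$ persist on the periodic surface with the same areas. If they do not fill $X$, the periodic surface therefore has additional ones.

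\begin{defn}
Let $L(X)\subseteq H^1(X,\Sigma)$ be the span of the classes $\gamma_C^*$, where $C$ runs over all cylinders on $X$ in all directions.
\end{defn}

Cylinders survive small deformations and the action of $\GL$. Hence the maximum of $\dim L$ on $\cM$ is attained at every surface with dense orbit, and $L$ is constant in a neighborhood of every such surface.

\begin{defn}
Let $U\subseteq H^1(X,\Sigma)$ be a subspace defined over $\bK$. A class in $U\otimes\bC$ is \emph{generic in $U$} if the real and imaginary parts of its coordinates, in a basis defined over $\bK$, are algebraically independent. A surface $X\in\cM$ is \emph{generic} if $\omega$ is generic in $T(\cM)$.
\end{defn}

Almost every surface in $\cM$ is generic. Three properties follow from the definition.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} A generic class does not lie in the complexification of a proper subspace of $U$ defined over $\bK$. In particular, generic surfaces have dense orbit.
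\item\label{G2} Integral relative cycles on which a generic class has parallel periods are linearly dependent as functionals on $U$.
\item\label{G3} Linear surjections defined over $\bK$ take generic classes to generic classes.
\end{enumerate}

The following observation will be used twice.

\begin{lem}\label{L:cut}
Let $\alpha$ be a closed, piecewise smooth one-form on $X$ that restricts to zero on an embedded graph $\Gamma$. If two homologous closed curves lie in different components of $X\setminus\Gamma$, then the period of $\alpha$ on them is zero.
\end{lem}
\begin{proof}
The form that equals $\alpha$ on one of the two components and zero elsewhere is closed, so it has the same period on both curves.
\end{proof}

\subsection{Covers}\label{SS:covers}

We recall some standard facts; compare \cite[Section 1.2 and Corollary 2.4]{AWdia}. Let $X$ have dense orbit in $\cM$, let $\pi\colon X\to Y$ be a translation cover, and let $\cN$ be the orbit closure of $Y$. The \emph{deformations of $\pi$} are the covers obtained by moving $Y$ along paths in $\cN$. They form a finite covering space of $\cN$, in which the orbit of $\pi$ is dense. The map sending a cover to its domain is given in period coordinates by the injection $\pi^*$. It fails to be proper only where points of $\Sigma_Y$ collide, which happens in smaller dimension. Consequently
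\[ T(\cM)=\pi^*T(\cN), \]
and the domains form an open invariant subset of $\cM$, which contains every surface with dense orbit. One says that $\cM$ is a \emph{full locus of covers} of $\cN$.

Failure to be good is an open and invariant condition. So if $\pi$ is good, then so are all of its deformations. For a good cover, the preimage of a cylinder is an annulus with a point of $\Sigma$ on each boundary component. The cylinders on $X$ are therefore exactly the preimages of the cylinders on $Y$, and
\begin{equation}\label{E:L}
L(X)=\pi^*L(Y).
\end{equation}

\section{First consequences of minimal homological dimension}

\begin{lem}\label{L:char}
An invariant subvariety $\cM$ has minimal homological dimension if and only if $[B]\in V(\cM)$ for every cylinder $B$ on every surface in $\cM$. It is enough to check this on one surface with dense orbit. When it holds, $\cM$-parallel cylinders have homologous cores.
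\end{lem}
\begin{proof}
Write $V=V(\cM)$ and $\dim V=2r$. Parallel cylinders span an isotropic subspace, which gives the ``if'' direction. One dense orbit suffices because cylinders survive small deformations.

Conversely, suppose that $\cM$ has minimal homological dimension and let $B$ be a cylinder. By Theorem \ref{T:tools}\eqref{I:sw}, some path in $\cM$ transports $\gamma_B$ to a horizontal core curve on a horizontally periodic surface $X$. Choose such an $X$ with as many horizontal cylinders as possible.

Suppose that $v\in T(\cM)$ vanishes on all horizontal cores. Then $v$ vanishes on all horizontal saddle connections. Otherwise, after adding $i\varepsilon v$ to $\omega$, the same cylinders would be horizontal but would not fill the surface, and Theorem \ref{T:tools}\eqref{I:sw} would produce more of them. Thus $v$ is a linear combination of the classes $\gamma_C^*$ with $C$ horizontal.

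If $A$ is the span of the classes $[C]$ with $C$ horizontal, we have shown that $V\cap A^\perp\subseteq A$. Since $\dim A\le r$,
\[ \dim(V\cap A^\perp)\ge 2r-\dim A\ge\dim A. \]
So $A=V\cap A^\perp$, and in particular $[B]\in V$.

Finally, if $B$ and $B'$ are $\cM$-parallel, then some $[B]-c[B']$ with $c>0$ lies in $V\cap V^\perp=0$. Both classes are primitive and integral, so $c=1$.
\end{proof}

By \ref{G2}, it follows that if $\cM$ has minimal homological dimension, then \emph{parallel closed geodesics on a generic surface are homologous}.

\begin{lem}\label{L:good}
Let $\cM$ have minimal homological dimension and rank at least two, and let $X\in\cM$ be generic.
\begin{enumerate}
\item\label{I:disjoint} For any cylinder $B$ on $X$, there is a cylinder that is not parallel to $B$ and is disjoint from all cylinders parallel to $B$.
\item\label{I:good} Every translation cover $\pi\colon X\to Y$ is good.
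\end{enumerate}
\end{lem}
\begin{proof}
\eqref{I:disjoint} Take the direction of $B$ to be horizontal. If the horizontal cylinders filled $X$, then $p(\Im\omega)$ would be a multiple of $[B]$. All integral cycles orthogonal to $\gamma_B$ would then have horizontal periods. They span a hyperplane in $V(\cM)^*$, which has dimension at least three, so this contradicts \ref{G2}.

Hence the periodic surface in Theorem \ref{T:tools}\eqref{I:sw} has an additional horizontal cylinder. It persists on nearby surfaces in the horocycle orbit of $X$, where its core misses the cores of the horizontal cylinders. This gives the required cylinder on $X$.

\eqref{I:good} Suppose that a closed geodesic $\gamma$ on $Y$, say horizontal, has disconnected preimage. The components of $\pi^{-1}(\gamma)$ are parallel and hence homologous, so $X\setminus\pi^{-1}(\gamma)$ is disconnected. By \eqref{I:disjoint}, there is a nonhorizontal closed geodesic $\delta$ on $Y$ that is disjoint from $\gamma$. Each component of $X\setminus\pi^{-1}(\gamma)$ maps onto the connected surface $Y\setminus\gamma$, so it contains a component of $\pi^{-1}(\delta)$. These curves are also homologous to one another. This contradicts Lemma \ref{L:cut} with $\alpha=\Im\omega$.
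\end{proof}

\section{Collapsing cylinders}\label{S:collapse}

In this section $\cM$ has minimal homological dimension and rank at least two, $X\in\cM$ is generic, and $T=T(\cM)$.

\subsection{The construction}

By Lemma \ref{L:good}, $X$ has two disjoint cylinders that are not parallel. Let $\bfC_1$ and $\bfC_2$ be the families of all cylinders parallel to the first and to the second. The cores within a family are homologous, and transverse geodesics always cross with the same sign. So the two families are disjoint, and their closures meet only in $\Sigma$.

The elements of $T$ of the form $\sum_{C\in\bfC_j}a_C\gamma_C^*$ make up a subspace that is defined over $\bK$ and contains $\sigma_{\bfC_j}$. Choose such an element $\sigma_j$ with all $a_C$ positive and in $\bK$. Let $\bfC_j^0$ consist of the cylinders of $\bfC_j$ for which $h_C/a_C$ is smallest. Choose a saddle connection $s_j$ that lies in one of them and joins its two boundaries, and scale $\sigma_j$ so that $\sigma_j(s_j)=1$.

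Let $J$ be a nonempty subset of $\{1,2\}$. For $j\in J$, let $u_j$ range over the open half-plane that contains $\omega(s_j)$ and is bounded by the direction of $\bfC_j$. The closed one-form
\[ \omega+\sum_{j\in J}\bigl(u_j-\omega(s_j)\bigr)\sigma_j \]
is the result of shearing and stretching cylinders until $s_j$ has period $u_j$. It defines a translation surface $X(u)\in\cM$ on the same topological surface. Setting all $u_j=0$ gives
\[ \omega_J:=\omega-\sum_{j\in J}\omega(s_j)\sigma_j . \]
The class of $\omega_J$ is the image of $\omega$ under a projection, defined over $\bK$, from $T$ onto
\[ T_J:=\{v\in T: v(s_j)=0\text{ for all }j\in J\}. \]
So $\omega_J$ is generic in $T_J$, by \ref{G3}.

The form $\omega_J$ degenerates exactly on the cylinders of $\bfC_j^0$ with $j\in J$, where its kernel is the direction of $s_j$. A \emph{thread} is a maximal segment in this direction that lies in $\overline{\bfC_j^0}$ and has no point of $\Sigma$ in its interior. On $X(u)$ the threads have direction $u_j$. Let $\Gamma_j$ be the union of the threads that are saddle connections, and let $\Gamma_J=\bigcup_{j\in J}\Gamma_j$.

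The \emph{collapse} $X_J$ is formed as follows. Cut out $\overline{\bfC_j^0}$ for $j\in J$, give the remainder the form $\omega_J$, and glue any two boundary points that are joined by a thread. By recurrence of the straight line flow, this pairs off all but finitely many boundary points by a piecewise translation. The result is a compact translation surface, which for the moment might be disconnected. Its marked set $\Sigma_J$ consists of the points that come from $\Sigma$ or from threads ending in $\Sigma$. The glued boundary of $\overline{\bfC_j^0}$ is a nonempty union $G_j$ of saddle connections parallel to $\bfC_j$.

\subsection{Cylinders on the collapse}

\begin{lem}\label{L:lift}
Let $B$ be a cylinder on $X_J$. If $J=\{1,2\}$, assume that $B$ is parallel to neither family. Then $\gamma_B$ is the image of a closed geodesic $\gamma\subseteq X\setminus\Gamma_J$ on some $X(u)$. Moreover, $T_J$ contains a nonempty positive combination
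\[ \xi=\sum_i t_i\gamma_i^* \]
in which the $\gamma_i$ are closed curves in $X\setminus\Gamma_J$ that are homologous to $\gamma$ in $X$.
\end{lem}
\begin{proof}
Suppose first that $B$ is not parallel to any $\bfC_j$ with $j\in J$. Choose every $u_j$ parallel to $B$. Then $X(u)$ is obtained from $X_J$ by inserting or lengthening segments in the direction of $B$, so $\gamma_B$ lifts to a closed geodesic $\gamma$. Let $\xi$ be the vector given by Theorem \ref{T:tools}\eqref{I:cdt} for the cylinder containing $\gamma$. Its curves are homologous to $\gamma$ by Lemma \ref{L:char}. On $X(u)$ they are parallel to the saddle connections of $\Gamma_J$, so they avoid $\Gamma_J$. In particular $\xi(s_j)=0$ for $j\in J$.

Suppose now that $J=\{j\}$ and $B$ is parallel to $\bfC_j$. Then $\gamma_B$ misses $G_j$, so it is a closed geodesic on $X$ itself, lying in a cylinder of $\bfC_j\setminus\bfC_j^0$. Take $\xi=\sigma_{\bfC_j}-m\sigma_j$ with $m=\min_{C\in\bfC_j}h_C/a_C$.
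\end{proof}

\begin{lem}\label{L:connected}
$X\setminus\Gamma_J$ is connected.
\end{lem}
\begin{proof}
Suppose not. Then a saddle connection in some $\Gamma_j$ has different components on its two sides. It crosses the core $w$ of a cylinder in $\bfC_j^0$. Hence, among the arcs into which $\Gamma_j$ cuts $w$, there are two that lie in different components.

By Theorem \ref{T:tools}\eqref{I:dense}, there is a cylinder $B$ on $X_J$ that crosses $G_j$ and is parallel to neither family. Let $\gamma$ and $\xi$ be as in Lemma \ref{L:lift}. Since $\gamma$ crosses $\bfC_j$, we have $\xi(w)\neq0$.

Take either of the two arcs and extend its ends along $\Gamma_j$ to $\Sigma$, obtaining a relative cycle $a$. As $\omega_J$ vanishes along $\Gamma_j$, the period $\omega_J(a)$ is a positive multiple of $\omega_J(w)\neq0$. By \ref{G2}, $a$ is a positive multiple of $w$ as a functional on $T_J$. So $\xi(a)\neq0$, which means that one of the curves $\gamma_i$ meets the arc.

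Two different components of $X\setminus\Gamma_J$ therefore contain curves homologous to $\gamma$. Lemma \ref{L:cut} gives $\omega_J(\gamma)=0$. This is absurd, because $\omega_J(\gamma)$ is the period of the core of $B$.
\end{proof}

It follows that no thread is closed or infinite. Such a thread would produce, inside $\overline{\bfC_j^0}\neq X$, a periodic or minimal component of the flow in the direction of $s_j$. The boundary of this component would lie in $\Gamma_j$ and would disconnect $X$.

Thus $X_J\setminus\Sigma_J$ is obtained from $X\setminus\Sigma$ by deleting the threads that end in $\Sigma$ and shrinking the other threads to points. Threads with just one end in $\Sigma$ can be retracted into $\Sigma$. So, up to isotopy, $X_J\setminus\Sigma_J$ is the subsurface $X\setminus(\Sigma\cup\Gamma_J)$. In particular $X_J$ is connected, and
\begin{equation}\label{E:ann}
H^1(X_J,\Sigma_J)=\Ann(\Gamma_J)\subsetneq H^1(X,\Sigma),
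\end{equation}
where $\Ann(\Gamma_J)$ is the space of classes that vanish on every saddle connection in $\Gamma_J$. Let $\cM_J$ be the orbit closure of $X_J$. We write the subscripts $\{j\}$ and $\{1,2\}$ as $j$ and $12$.

\begin{cor}\label{C:collapse}
The following hold.
\begin{enumerate}
\item\label{I:tangent} $T_J\subseteq T(\cM_J)$.
\item\label{I:mhd} For every cylinder $B$ on $X_j$, the class $[B]$ lies in the image of $T_j$ in $H^1(X_j)$. Hence $\cM_j$ has minimal homological dimension.
\item\label{I:span} $L(X_j)\subseteq L(X)$.
\end{enumerate}
\end{cor}
\begin{proof}
\eqref{I:tangent} By \ref{G2}, the saddle connections in $\Gamma_j$ are proportional to $s_j$ on $T$. So $T_J\subseteq H^1(X_J,\Sigma_J)$. The subspace $T_J\cap T(\cM_J)$ is defined over $\bK$ and its complexification contains $\omega_J$. By \ref{G1} it is all of $T_J$.

\eqref{I:mhd} On closed curves in $X\setminus(\Sigma\cup\Gamma_j)$, the vector $\xi$ of Lemma \ref{L:lift} agrees with $(\sum t_i)\gamma_B^*$. These curves span $H_1(X_j)$, which proves the first assertion. The second follows from \eqref{I:tangent} and Lemma \ref{L:char}.

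\eqref{I:span} By Lemma \ref{L:lift}, it suffices to show that $L(X(u))\subseteq L(X)$ when $J=\{j\}$. The periods of the surfaces $X(u)$ lie on a complex line through $\omega$. By \ref{G1}, this line meets the complexification of each proper $\bK$-subspace of $T$ in at most one point. So $X(u)$ has dense orbit for all but countably many $u$. A half-plane with countably many points removed is connected, and $L$ is constant near each surface with dense orbit. Hence $L(X(u))=L(X)$ outside the countable set. The inclusion for the remaining $u$ follows because cylinders survive small deformations.
\end{proof}

\section{The base case of the proof of Theorem \ref{T:span}}

We first note that the last sentence of Theorem \ref{T:span} follows from the rest. Indeed, \eqref{E:L}, Lemma \ref{L:char} and Section \ref{SS:covers} give
\begin{equation}\label{E:full}
\pi^*H^1(Y)=p(L(X))\subseteq V(\cM)\subseteq\pi^*H^1(Y).
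\end{equation}

\begin{prop}\label{P:rankone}
Theorem \ref{T:span} holds when $\cM$ has rank one.
\end{prop}
\begin{proof}
The plane $V(\cM)$ is spanned by $\Re\omega$ and $\Im\omega$. By Lemma \ref{L:char} it is also spanned by the classes of two nonparallel cylinders, so it is rational. The absolute periods of $\omega$ therefore form a lattice $\Lambda$. Integration gives a translation cover $\pi\colon X\to Y=\bC/\Lambda$ that is surjective on integral homology.

In rank one, parallel cylinders are $\cM$-parallel and hence homologous. So if a closed geodesic $\gamma$ on $Y$ has $k$ preimage components, the pullback of its class to $H^1(X;\bZ)$ is divisible by $k$. By surjectivity, this pullback takes the value $1$ on some integral cycle. Thus $k=1$ and $\pi$ is good.

It remains to show that a class $c\in H_1(Y,\Sigma_Y)$ is zero if it has zero intersection number with every core curve. Regard $\partial c$ as a signed measure $\mu$ on $\Sigma_Y$. In any rational direction, the intersection numbers of $c$ with the cores of two adjacent cylinders differ by the mass of the closed leaf between them. So every closed leaf has mass zero. This says that $\mu$ pushes forward to zero under every primitive character $Y\to\bR/\bZ$. All characters are multiples of primitive ones, so all Fourier coefficients of $\mu$ vanish and $\mu=0$. Then $c$ is an absolute class on the torus that is orthogonal to two independent cores, so $c=0$.
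\end{proof}

\section{Proof of Theorem \ref{T:span}}\label{S:step}

We argue by induction on the dimension of the stratum. By Proposition \ref{P:rankone}, we may make the following assumption.

\begin{ass}
$\cM$ has minimal homological dimension and rank at least two, and Theorem \ref{T:span} holds in all strata of smaller dimension.
\end{ass}

Fix a generic $X\in\cM$ and form the collapses $X_1$, $X_2$ and $X_{12}$ of Section \ref{S:collapse}. Throughout, $\{j,k\}=\{1,2\}$. By \eqref{E:ann} and Corollary \ref{C:collapse}\eqref{I:mhd}, the inductive hypothesis applies to $X_j$. It provides a good cover $\pi_j\colon X_j\to Y_j$ with
\begin{equation}\label{E:IH}
L(X_j)=\pi_j^*H^1(Y_j,\Sigma_{Y_j}).
\end{equation}

The cylinders of $\bfC_k$ appear unchanged on $X_j$, and collapsing them there produces $X_{12}$. Since $\pi_j$ is good, each of them is the full preimage of a cylinder on $Y_j$. The same collapse can therefore be performed on $Y_j$. This gives a surface $Z_j$ and a translation cover
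\[ f_j\colon X_{12}\to Z_j \]
that agrees with $\pi_j$ outside $\overline{\bfC_k}$.

\begin{lem}\label{L:fullrank}
$V(\cM_{12})=f_j^*H^1(Z_j)$.
\end{lem}
\begin{proof}
Let $h$ be the genus of $Z_j$. Choose closed curves $c_1,\dots,c_{2h}$ that avoid the marked points and form a basis of $H_1(Z_j)$. Regarded as curves on $Y_j$, they have the same intersection numbers, so they are independent in $H_1(Y_j)$.

By \eqref{E:IH} and Corollary \ref{C:collapse}\eqref{I:mhd}, the image of $T_j$ in $H^1(X_j)$ contains $\pi_j^*H^1(Y_j)$. The cycles $\pi_j^{-1}(c_i)$ thus define $2h$ independent functionals on $T_j$. Their restrictions to the hyperplane $T_{12}\subseteq T_j$ span a space of dimension at least $2h-1$. These restrictions are given by the absolute cycles $f_j^{-1}(c_i)$ on $X_{12}$. Corollary \ref{C:collapse}\eqref{I:tangent} now gives $\dim V(\cM_{12})\ge 2h-1$.

On the other hand, $V(\cM_{12})$ has even dimension and is contained in the $2h$-dimensional space $f_j^*H^1(Z_j)$. So the two are equal.
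\end{proof}

\begin{lem}\label{L:agree}
The maps $f_1$ and $f_2$ have the same fibers.
\end{lem}
\begin{proof}
By Lemma \ref{L:fullrank}, $Z_1$ and $Z_2$ have the same genus, and their holomorphic one-forms pull back to the same space $\Omega$ of forms on $X_{12}$.

Suppose that the genus is at least two. We claim that the function field of $Z_j$, pulled back to $X_{12}$, is generated by the functions $\varphi=\alpha/\omega_{12}$ with $\alpha\in\Omega$ and their derivatives $d\varphi/\omega_{12}$. The functions $\varphi$ suffice unless $Z_j$ is hyperelliptic. In that case they generate the subfield of index two fixed by the involution, and the derivative of a nonconstant one is odd. The claim describes the field without reference to $j$, so the fibers agree.

Suppose that the genus is one. It suffices to show that $f_j$ is surjective on integral homology, since $f_j$ is then the map given by integrating $\omega_{12}$ modulo its periods. If it is not, its image lies in a subgroup of prime index. Such a subgroup contains infinitely many primitive vectors. So some closed geodesic on $Z_j$ that is not parallel to $\bfC_k$ has disconnected preimage. As in Lemma \ref{L:lift}, it lifts to a closed geodesic on a surface obtained by deforming $Y_j$ in the direction $\sigma_k$, and the preimage of the lift is still disconnected. But $\sigma_k\in T_j\subseteq T(\cM_j)$, so the cover of this surface is a deformation of $\pi_j$ and is good. This is a contradiction.
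\end{proof}

The next statement is the diamond lemma of \cite{AWdia} in our setting.

\begin{lem}\label{L:glue}
There is a good translation cover $\pi\colon X\to Y$ whose collapse along $\bfC_j$ is $\pi_j$, for both $j$.
\end{lem}
\begin{proof}
Set $O_j=X\setminus\overline{\bfC_j}$ and $O=O_1\cap O_2$. We may view $O_j$ as an open subset of $X_j$, and $O$ as an open subset of $X_1$, $X_2$ and $X_{12}$. Call a set \emph{saturated} for a map if it is a union of fibers.

Since $\pi_j$ is good, $X_j\setminus\overline{\bfC_k}$ is saturated for $\pi_j$. Viewed in $X_{12}$, this set is saturated for $f_j$, with the same fibers. The intersection of the two such sets in $X_{12}$ is $O$. By Lemma \ref{L:agree}, $O$ is saturated for all of $f_1,f_2,\pi_1,\pi_2$, and the four maps have the same fibers on it. Up to finitely many points, $O_j$ is $O\cup\overline{\bfC_k}$, and so it is saturated for $\pi_j$.

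The sets $O_1$ and $O_2$ cover $X\setminus\Sigma$. Hence, away from a finite set, the fibers of $\pi_1$ in $O_1$ and of $\pi_2$ in $O_2$ are the classes of a single equivalence relation on $X$. Every class has $\deg f_1$ points, and these move together by translations. The quotient is a punctured translation surface, and filling in the punctures gives $\pi\colon X\to Y$.

This cover is good by Lemma \ref{L:good}\eqref{I:good}, so it can be collapsed along $\bfC_j$. The result has the same fibers as $\pi_j$ on $O$, and therefore everywhere.
\end{proof}

We can now finish the induction. Let $\Gamma_j^Y$ be the union of the threads on $Y$ that are saddle connections and lie in the image of $\overline{\bfC_j^0}$. A thread on $Y$ that ends at $\pi(x)$, with $x\in\Sigma$, lifts to a segment of a thread ending at $x$. So the collapse of $Y$ along $\pi(\bfC_j)$ is $Y_j$ with its given marked points. As in \eqref{E:ann},
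\[ H^1(Y_j,\Sigma_{Y_j})=\Ann(\Gamma_j^Y). \]

The double collapse of $Y$ is covered by $X_{12}$ and is therefore connected. Thus $\Gamma_1^Y\cup\Gamma_2^Y$ does not separate $Y$. Its saddle connections have disjoint interiors, so they are linearly independent in $H_1(Y,\Sigma_Y)$. It follows that
\[ H^1(Y,\Sigma_Y)=\Ann(\Gamma_1^Y)+\Ann(\Gamma_2^Y). \]
Pulling back and applying \eqref{E:IH}, Corollary \ref{C:collapse}\eqref{I:span} and \eqref{E:L}, we find
\[ \pi^*H^1(Y,\Sigma_Y)=L(X_1)+L(X_2)\subseteq L(X)=\pi^*L(Y). \]
Hence $L(Y)=H^1(Y,\Sigma_Y)$. This is the conclusion of Theorem \ref{T:span} for the generic surface $X$.

Any other surface $X'\in\cM$ with dense orbit is the domain of a deformation $X'\to Y'$ of $\pi$, which is again good. Since $\dim L(X')=\dim L(X)$, equation \eqref{E:L} shows that $L(Y')=H^1(Y',\Sigma_{Y'})$ as well. \qed

\section{Proof of Theorem \ref{T:main}}\label{S:final}

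We begin with the remaining definitions. A point of $X\setminus\Sigma$ is \emph{periodic} if marking it does not increase the dimension of the orbit closure of $X$. A cylinder on a surface in $\cM$ is \emph{free} if shearing and stretching it alone stays in $\cM$. Two cylinders are \emph{twins} if they are parallel and isometric on all nearby surfaces in $\cM$, and deforming them equally stays in $\cM$. The subvariety $\cM$ is \emph{$h$-geminal} if every cylinder on every surface in $\cM$ is free or has a twin with homologous core \cite{AWgem}.

The following statement combines Mirzakhani--Wright \cite[Theorem 1.1]{MWfull} with the results of Apisa \cite{Amark} and Apisa--Wright \cite{AWmark} on marked points, in the form recorded in \cite[Section 2]{MWfull}.

\begin{thm}\label{T:full}
Let $\cN$ be an invariant subvariety of surfaces of genus $g\ge2$, possibly with marked points, and suppose that its rank is $g$. Then one of the following holds.
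\begin{enumerate}
\item\label{I:stratum} The unmarked surfaces range over a nonhyperelliptic component of a stratum, and the marked points are unconstrained.
\item\label{I:hyp} $\cN$ is a \emph{hyperelliptic locus}. That is, the unmarked surfaces range over the hyperelliptic surfaces in a component of a stratum, and the only constraints on the marked points are that some are Weierstrass points and some form pairs exchanged by the hyperelliptic involution $\iota$.
\end{enumerate}
\end{thm}

Let $\cM$ have minimal homological dimension. In rank one, Proposition \ref{P:rankone} shows that $\cM$ is a locus of torus covers, so suppose that the rank is at least two. Let $X\in\cM$ have dense orbit and let $\pi\colon X\to Y$ be the cover given by Theorem \ref{T:span}. Then $\cM$ is a full locus of good covers of the orbit closure $\cN$ of $Y$. By \eqref{E:full}, Theorem \ref{T:full} applies to $\cN$.

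\medskip
\noindent\textbf{Case 1: $\cN$ is a nonhyperelliptic component of a stratum.}

Every cylinder on $Y$ is free, and hence so is every cylinder $C$ on $X$. By recurrence, some segment transverse to $C$ leaves the top of $C$ and first returns through the bottom. Shear $C$ until this segment closes up to a geodesic that crosses $C$ exactly once. The sheared surface is still a good cover, so both this geodesic and the core of $C$ are full preimages. Their intersection number is therefore divisible by $\deg\pi$, and so $\deg\pi=1$.

Thus $\cM=\cN$ is a component of a stratum. It has no periodic points, by Theorem \ref{T:full} applied with one more marked point. It is $h$-geminal because all of its cylinders are free.

\medskip
\noindent\textbf{Case 2: $\cN$ is a hyperelliptic locus.}

The first assertion of Theorem \ref{T:main} holds, and we turn to the second. Let $\Sigma_Y^+$ be the union of $\Sigma_Y$, $\iota(\Sigma_Y)$ and the Weierstrass points. By Theorem \ref{T:full}, the periodic points of $Y$ are exactly the points of $\Sigma_Y^+\setminus\Sigma_Y$. By Section \ref{SS:covers}, marking $x\in X$ and marking $\pi(x)\in Y$ produce orbit closures of the same dimension. So marking all periodic points of $X$ enlarges $\Sigma$ to $\pi^{-1}(\Sigma_Y^+)$.

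Let $\cM^+$ and $\cN^+$ be the orbit closures of $X$ and $Y$ with these larger marked sets. The cover remains good, since the new cylinders are contained in the old ones. Because the marked set upstairs is a full preimage, marked points cannot collide downstairs without colliding upstairs. Hence every surface in $\cM^+$ is a good cover of a surface in $\cN^+$.

Let $B$ be a cylinder on a surface in $\cN^+$. If $\iota$ preserved $B$, it would have a fixed point in $B$, which is impossible because all Weierstrass points are marked. So $\iota(B)$ is a second cylinder, parallel and isometric to $B$, and this remains true on nearby surfaces. The two cores are homologous, since $\iota$ reverses directions and acts by $-1$ on homology. Deforming the two cylinders equally preserves $\iota$, and therefore stays in $\cN^+$ by Theorem \ref{T:full}. Thus $B$ and $\iota(B)$ are twins with homologous cores.

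Their preimages are single cylinders, so they too are twins with homologous cores. Every cylinder on a surface in $\cM^+$ is such a preimage, and hence $\cM^+$ is $h$-geminal. \qed

\begin{thebibliography}{BGKT98}

\bibitem[AEM17]{AEM} A.~Avila, A.~Eskin, and M.~M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\bR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem[Api20]{Amark} P.~Apisa, \emph{$\mathrm{GL}_2\bR$-invariant measures in marked strata: generic marked points, Earle--Kra for strata, and illumination}, Geom. Topol. \textbf{24} (2020).

\bibitem[Api21]{Ap} P.~Apisa, \emph{Invariant subvarieties of minimal homological dimension, zero Lyapunov exponents, and monodromy}, arXiv:2103.02133.

\bibitem[AW21]{AWmark} P.~Apisa and A.~Wright, \emph{Marked points on translation surfaces}, Geom. Topol. \textbf{25} (2021).

\bibitem[AW22]{AWgem} P.~Apisa and A.~Wright, \emph{Generalizations of the Eierlegende-Wollmilchsau}, Camb. J. Math. \textbf{10} (2022); arXiv:2011.09452.

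\bibitem[AW23]{AWhigh} P.~Apisa and A.~Wright, \emph{High rank invariant subvarieties}, Ann. of Math. (2) \textbf{198} (2023), 657--726.

\bibitem[AW24]{AWdia} P.~Apisa and A.~Wright, \emph{Reconstructing orbit closures from their boundaries}, Mem. Amer. Math. Soc. (2024); arXiv:2011.08807.

\bibitem[BGKT98]{BGKT} M.~Boshernitzan, G.~Galperin, T.~Kr\"uger, and S.~Troubetzkoy, \emph{Periodic billiard orbits are dense in rational polygons}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3523--3535.

\bibitem[CW21]{CW} D.~Chen and A.~Wright, \emph{The WYSIWYG compactification}, J. Lond. Math. Soc. (2) \textbf{103} (2021).

\bibitem[EM18]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018).

\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015).

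\bibitem[Fil16]{Fi} S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. (2) \textbf{183} (2016).

\bibitem[For11]{Fo} G.~Forni, \emph{A geometric criterion for the nonuniform hyperbolicity of the Kontsevich--Zorich cocycle}, J. Mod. Dyn. \textbf{5} (2011).

\bibitem[MW17]{MWbdry} M.~Mirzakhani and A.~Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. \textbf{209} (2017).

\bibitem[MW18]{MWfull} M.~Mirzakhani and A.~Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. \textbf{167} (2018).

\bibitem[SW04]{SW} J.~Smillie and B.~Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. \textbf{142} (2004).

\bibitem[Vor03]{Vo} Y.~Vorobets, \emph{Periodic geodesics on translation surfaces}, arXiv:math/0307249.

\bibitem[Wri14]{Wfield} A.~Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. \textbf{18} (2014).

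\bibitem[Wri15]{Wcyl} A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. \textbf{19} (2015).

\end{thebibliography}
\end{document}
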